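# Explicit point sets with nearly optimal isotropic discrepancy, and deterministic acceptance–rejection sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu and Dick proved that an acceptance–rejection sampler driven by a $(t,m,s)$-net has discrepancy $O(N^{-1/s})$ for pseudo-convex densities, and that no driver can beat $N^{-2/(s+1)}$ for all such densities. We give a closed-form driver that attains the exponent $2/(s+1)$, up to logarithms, in every dimension. It is an explicit point set whose discrepancy with respect to all convex sets matches Schmidt's lower bound up to logarithms. In the plane the bound is $O(N^{-2/3}\log^3N)$, which also improves Beck's non-constructive bound. As a by-product we obtain explicit points on $\mathbb S^2$ with spherical cap discrepancy $O(N^{-2/3}\log^3N)$.

## 1. Introduction

Let $s\ge2$. For a multiset $P$ of $M$ points in $[0,1]^s$, put
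$$\operatorname{disc}(P)=\sup_{K\subset[0,1]^s\text{ convex}}\big|\#(P\cap K)-M\operatorname{vol}K\big|,\qquad \mathcal J(P)=\operatorname{disc}(P)/M .$$
The quantity $\mathcal J(P)$ is the *isotropic discrepancy*.

Let $\psi:[0,1]^{s-1}\to[0,R]$ have positive integral, and let
$$A=\{x\in[0,1]^s:\psi(x_1,\dots,x_{s-1})\ge Rx_s\}.$$
The acceptance–rejection sampler with driver $P$ outputs the projections of the $N$ points of $P\cap A$ onto the first $s-1$ coordinates. As in [14], $\psi$ is *pseudo-convex* with parameters $(p,q)$ if $A$ is covered by disjoint convex sets $A_1,\dots,A_p\subset[0,1]^s$ such that $A_j\subset A$ for $j\le q$ and $A_j\setminus A$ is convex for $j>q$.

### 1.1 Previous results

**Samplers.** The main theorem of Zhu and Dick [14] bounds the star discrepancy of the output by $O(N^{-1/s})$ when $\psi$ is pseudo-convex and $P$ is a $(t,m,s)$-net. Their Theorem 2 gives, for every driver, a concave density with discrepancy at least a constant times $N^{-2/(s+1)}$. They later obtained $O(N^{-2/3})$ for $s=2$ and $C^2$ densities with non-vanishing curvature [16]. They also obtained $O(N^{-1/2-1/(2s)}\sqrt{\log N})$ with a random stratified driver, for a density fixed in advance [15].

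**Isotropic discrepancy: existence.** Schmidt [12] proved that $\mathcal J(P)$ is always at least a constant times $M^{-2/(s+1)}$. Beck [2] showed by a probabilistic argument that $O(M^{-2/3}\log^4M)$ is attainable for $s=2$. For $s\ge3$, random points match Schmidt's bound up to logarithms (Stute [13]). For $s\ge4$ they match it up to a constant (Kur, Dagan and Rakhlin [8]).

**Isotropic discrepancy: explicit sets.** The best bound I know of is $O(M^{-1/s})$, attained by nets, Halton points and good lattices. No lattice point set does better [11]. The gap between the explicit bounds and Schmidt's bound is pointed out in [4] and [14, §4.2].

### 1.2 The construction

Write $d=s-1$ and $[L]=\{0,\dots,L-1\}$. Let $b$ be prime, $n\ge0$ and $L=b^n$. Expand $i\in[L]$ in base $b$ as $i=\sum_{r=0}^{n-1}i_rb^{n-1-r}$, so that $i_0$ is the leading digit. Define
$$z(i)=\sum_{r=0}^{n-1}i_r\,b^r\,(1,r,r^2,\dots,r^{d-1})\in\mathbb Z^d,\qquad X_i=\Big\{\Big(\Big\{\frac{j\,z(i)}L\Big\},\frac jL\Big):j\in[L]\Big\},$$
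with fractional parts taken coordinatewise. Put
$$P_{b,n}=\bigcup_{k\in[L]^d,\ i\in[L]}\frac{(k,i)+X_i}{L}.$$
Thus the unit cube is cut into $L^s$ small cubes, and each cube in the $i$-th horizontal layer receives a copy of the $L$-point lattice $X_i$. The set has $L^{s+1}$ points. For $s=b=2$, the number $z(i)/L$ is the $i$-th term of the van der Corput sequence.

For arbitrary $M\ge1$, let $b=2$ if $s=2$, and otherwise let $b$ be the least prime with $b\ge\log_2M$. Write $M=\sum_n m_nb^{(s+1)n}$ with $0\le m_n<b^{s+1}$. Let $P_M$ be the multiset union of $m_n$ copies of $P_{b,n}$, over all $n$.

### 1.3 New results

**Theorem 1.** For every $s\ge2$ there are constants $C_s,c_s$, with $c_2=3$, such that for all $M\ge1$,
$$\mathcal J(P_M)\le C_s\,M^{-2/(s+1)}(\log 2M)^{c_s}.$$

**Theorem 2.** Let $\psi$ be pseudo-convex with parameters $(p,q)$. Suppose the sampler with driver $P_M$ outputs a multiset $Y$ of $N\ge1$ points. Then
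$$\sup_{K\subset[0,1]^{s-1}\text{ convex}}\left|\frac{\#(Y\cap K)}N-\frac{\int_K\psi}{\int\psi}\right|\le C_s'\,\frac{(2p-q)R}{\int\psi}\,\frac{(\log 2N)^{c_s}}{N^{2/(s+1)}} .$$

Under the hypotheses of [14, Theorem 1], this replaces the exponent $1/s$ by $2/(s+1)$, which is optimal by [14, Theorem 2]. It also allows all convex test sets in place of anchored boxes. The driver does not depend on $\psi$. If nested drivers are wanted, the first $2^m$ terms of the concatenation $P_1,P_1,P_2,P_4,\dots$ obey the same bounds, because $\operatorname{disc}$ is subadditive.

For $s=2$, Theorem 1 improves the best existence result I know of. For $s\ge3$ the advance is over explicit constructions. I have not optimised $c_s$, and I do not claim to improve the logarithmic factors known for random points.

*Proof of Theorem 2 from Theorem 1.* We have $1_A=\sum_{j\le p}1_{A_j}-\sum_{j>q}1_{A_j\setminus A}$. So the indicator of $A_K=A\cap(K\times[0,1])$ is a signed sum of $2p-q$ indicators of convex sets. Hence
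$$N/M=\operatorname{vol}A+\epsilon_1,\qquad \#(Y\cap K)/M=\operatorname{vol}A_K+\epsilon_2,$$
with $|\epsilon_1|,|\epsilon_2|\le(2p-q)\mathcal J(P_M)$. For $f=\#(Y\cap K)/N\in[0,1]$ this gives $f\operatorname{vol}A-\operatorname{vol}A_K=\epsilon_2-f\epsilon_1$. Divide by $\operatorname{vol}A=\int\psi/R$ and use $N\le M$. ∎

Aistleitner, Brauchart and Dick [1, Theorem 6] proved that the image of any $P\subset[0,1]^2$ under the Lambert map
$$(x,y)\mapsto\big(2\sqrt{y-y^2}\cos2\pi x,\ 2\sqrt{y-y^2}\sin2\pi x,\ 1-2y\big)$$
has spherical cap discrepancy at most $11\mathcal J(P)$. This gives the following.

**Corollary 3.** The Lambert image of $P_M\subset[0,1]^2$ has spherical cap discrepancy $O(M^{-2/3}\log^32M)$.

The best previous order for explicit configurations was $M^{-1/2}$; see the introduction of [3].

## 2. Structure of the proof

Write $x=(x',x_s)$ with $x'\in\mathbb R^d$, and let $|\cdot|_1$ be the $\ell^1$ norm. The notation $\lesssim$ and $O(\cdot)$ hides constants depending only on $s$. A *$b$-adic interval* is a subset of $[L]$ obtained by fixing some leading digits.

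Define the half-space discrepancy of $X_i$ in direction $u\neq0$ by
$$D_i(u)=\sup_{c\in\mathbb R}\Big|\#\{x\in X_i:u\cdot x\le c\}-L\operatorname{vol}\{x\in[0,1]^s:u\cdot x\le c\}\Big| .$$
It is unchanged if the inequalities are made strict or $u$ is replaced by $-u$.

Each lattice $X_i$ has bad directions. The main point is that a slowly turning direction cannot be bad for many layers.

An *admissible family* consists of a power $T$ of $b$ with $1\le T<L$, a $b$-adic interval $I$ of length $L/T$, and vectors $u_i$ $(i\in I)$ in one closed orthant such that
$$|u_i|_1=1,\qquad \frac1{bT}<|u_i'|_1\le\frac1T .$$
Its *variation* is $W=\sum_{i,\,i+1\in I}|u_{i+1}-u_i|_1$. The key estimate is
$$\sum_{i\in I}D_i(u_i)\le\Phi\,L\Big(\frac1T+W\Big)\quad\text{for every admissible family.}\tag{1}$$

**Proposition A.** If (1) holds with $\Phi\ge1$, then $\operatorname{disc}(P_{b,n})\lesssim b(n+1)\Phi L^{s-1}$.

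**Proposition B.** If $n\le b$, then (1) holds with $\Phi=b^{O(1)}$.

**Proposition C.** If $s=b=2$, then (1) holds for every $n$ with $\Phi=O((n+1)^2)$.

These imply Theorem 1. Every $n$ used in $P_M$ satisfies $n\le\log_2M$ and $b^n\le M^{1/(s+1)}$. For $s\ge3$, subadditivity and a geometric sum give $\operatorname{disc}(P_M)\le b^{O(1)}M^{(s-1)/(s+1)}$, and $b\lesssim\log2M$ by Bertrand's postulate. For $s=2$ they give $\operatorname{disc}(P_M)\lesssim M^{1/3}\log^32M$.

The case $n=0$ is trivial, so assume $n\ge1$ from now on.

## 3. Proof of Proposition A

### Step 1. Reduction to monotone sets

It suffices to treat compact convex $K$. For an upper bound on the count, pass to the convex hull of the points in $K$. For a lower bound, exhaust the interior of $K$ by compact convex sets.

For convex $K$ and any vector $v\ne0$,
$$1_K=1_{K+\mathbb R_+v}+1_{K-\mathbb R_+v}-1_{K+\mathbb Rv},$$
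as one checks on each line parallel to $v$. Apply this in all coordinate directions. Then $1_K$ is a signed sum of $3^s$ indicators of closed convex sets $C$, each satisfying $C-O\subset C$ for some closed orthant $O$.

We bound the counting error of one such $C$ inside the unit cube. We may assume $C\ne\emptyset,\mathbb R^s$. We take $O$ to be the positive orthant. The other cases are the same after reflection, since (1) covers all orthants and is unaffected by reversing the order of the layers.

Let $\mathbf 1=(1,\dots,1)$ and $g(x)=\inf\{t:x-t\mathbf 1\in C\}$. Then $C=\{g\le0\}$. The function $g$ is finite, convex and nondecreasing in each coordinate, and
$$g(x+t\mathbf 1)=g(x)+t .$$
Mollification preserves these properties and gives a smooth $g_\epsilon$ with $|g_\epsilon-g|\le\epsilon$. The sets $\{g_\epsilon\pm\epsilon\le0\}$ sandwich $C$, and their volumes in the cube differ by $O(\epsilon)$. So we may assume that $g$ is smooth.

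Put $u=\nabla g$, $\mathbf e=(1,\dots,1,0)$ and $\sigma=|u'|_1=\mathbf e\cdot\nabla g$. Then $u\ge0$, $|u|_1=1$, and $u$ is invariant under translation along $\mathbf 1$.

Fix a large constant $c=c(s)$ and let $U=\{x\in[-c,c]^s:|g(x)|\le c/L\}$. With $\Delta$ denoting the Laplacian, we claim that
$$\int_U\Delta g\;1_{\{\sigma\le1/T\}}\lesssim\frac1{LT}\qquad(T\ge1).\tag{2}$$
On $\{\sigma\le1/T\}$, each coordinate $u_k$ lies in a fixed interval of length $1/T$. Since $u_k$ is nondecreasing in $x_k$, we get $\int\partial_ku_k\,1_{\{\sigma\le1/T\}}\,dx_k\le1/T$. So the integrand in (2) has integral $O(1/T)$ over $[-4c,4c]^s$. This box contains the $L$ disjoint translates $U+(3cm/L)\mathbf 1$, $m\in[L]$, and the integral is the same over each. This proves (2).

### Step 2. Linearisation

Let $Q$ be a closed small cube with lower corner $x_Q=(k,i)/L$, and write $i(Q)=i$. Call $Q$ a *boundary cube* if $-1/L<g(x_Q)\le0$. Any other cube is contained in $C$ or disjoint from $C$, so its $L$ points contribute no error. There is at most one boundary cube on each diagonal in direction $\mathbf 1$, hence $O(L^d)$ in total.

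Let $\Omega_Q$ be the diameter of $u(Q)$, and let $\rho=\sqrt s/L$. Then
$$\Omega_Q\lesssim L^{d}\int_{B(x_Q,4\rho)}\Delta g .\tag{3}$$
To see this, let $f\ge0$ be $g$ minus its tangent function at $x_Q$. The mean $m(t)$ of $f$ over the sphere of radius $t$ about $x_Q$ is convex in $t$, and $m(0)=0$. By the divergence theorem,
$$m(4\rho)\le4\rho\,m'(4\rho)\lesssim\rho^{2-s}\int_{B(x_Q,4\rho)}\Delta g .$$
Subharmonicity gives $f\lesssim m(4\rho)$ on $B(x_Q,2\rho)$. Convexity then gives $|\nabla f|\lesssim m(4\rho)/\rho$ on $Q$, which proves (3).

For boundary cubes, the balls in (3) lie in $U$ and have bounded overlap. So (2) with $T=1$ yields $\sum_Q\Omega_Q\lesssim L^{d-1}$.

Fix $\omega\in[0,1/L]^s$, and put $u_Q=u(x_Q+\omega)$ and $\sigma_Q=|u_Q'|_1$. Within $Q$, the set $C$ lies between two half-spaces with normal $u_Q$ whose boundaries are $O(\Omega_Q/L)$ apart. The error in $Q$ is therefore at most $D_{i(Q)}(u_Q)+O(L\Omega_Q)$. The total error is at most
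$$O(L^d)+\sum_{Q\text{ boundary}}D_{i(Q)}(u_Q).\tag{4}$$

If $\sigma_Q\le1/L$, then $D_{i(Q)}(u_Q)\lesssim1$. Indeed, in the unit cube a half-space with normal $u_Q$ lies between two horizontal half-spaces $O(1/L)$ apart, and $X_i$ has one point at each height $j/L$. These cubes contribute $O(L^d)$.

Every other boundary cube has a *type* $T\in\{1,b,\dots,L/b\}$, defined by $1/(bT)<\sigma_Q\le1/T$.

### Step 3. Staircases

Group the cubes according to $k$ modulo $\mathbb Z(1,\dots,1)$. There are $O(L^{d-1})$ classes. In one class, write $k=k_0+r(1,\dots,1)$ and label cubes by $(r,i)$.

In the infinite grid there is exactly one boundary cube for each integer value of $t=r-i$. Since $0\le\sigma\le1$, the boundary cube following $(r,i)$ is $(r+1,i)$ or $(r,i-1)$. So the boundary cubes of the class that lie in the unit cube form a monotone staircase.

Invariance along $\mathbf 1$ gives $u_Q=u(y+t\mathbf e/L)$ for a fixed $y$. By convexity, $\sigma(y+t\mathbf e/L)$ is nondecreasing in $t\in\mathbb R$. Hence the cubes of type $T$ are consecutive on the staircase. From $|g(x_Q+\omega)|\le1/L$ we obtain two facts about them.

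* *Each layer contains $O(bT)$ of them.* A step $r\to r+1$ increases $g(x_Q+\omega)$ by at least $1/(bTL)$.
* *They occupy $O(L/T)$ consecutive layers.* This is trivial for $T=1$. For $T\ge2$, let $(r,i)$ and $(r^*,i^*)$ be the first and last of them. On the segment joining their points $x_Q+\omega$ we have $\sigma\le1/T$ and $u_s\ge1/2$. Thus $-2\le(r^*-r)/T-(i-i^*)/2$, and $r^*-r\le L$.

Let $W_T$ be the sum of $|u_Q-u_{Q^+}|_1$ over consecutive cubes $Q,Q^+$ of type $T$ on this staircase. In each occupied layer select a cube of type $T$ with the largest $D_{i(Q)}(u_Q)$. Cover the occupied layers by $O(1)$ $b$-adic intervals of length $L/T$, and extend the selected vectors constantly at both ends. This gives $O(1)$ admissible families, each of variation at most $W_T$. By (1), the cubes of type $T$ on this staircase contribute
$$\lesssim bT\cdot\Phi L\,(1/T+W_T)=b\Phi L\,(1+TW_T)\tag{5}$$
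to (4).

### Step 4. Averaging over $\omega$

The Hessian of $g$ is positive semidefinite, so its norm is at most $\Delta g$. For consecutive cubes of type $T$ this gives
$$|u_Q-u_{Q^+}|_1\lesssim\int_0^{1/L}\big(\Delta g\;1_{\{\sigma\le1/T\}}\big)(x_Q+\omega+t\mathbf e)\,dt .$$
Sum the right side over all boundary cubes and average over $\omega\in[0,1/L]^s$. By (2), the average of $\sum_{\text{staircases}}W_T$ is
$$\lesssim L^s\cdot\frac1L\cdot\frac1{LT}=\frac{L^{d-1}}T .$$
Now sum (5) over the $O(L^{d-1})$ staircases and the $n$ types. The average of (4) is $O(b(n+1)\Phi L^d)$. Since (4) bounds the error for every $\omega$, the proposition follows. ∎

## 4. Proof of Proposition B

In this section $n\le b$, and $x\lessapprox y$ means $x\le b^{O(1)}y$. This notation absorbs constants and fixed powers of $n+1$. Fix an admissible family. Replacing all $u_i$ by $-u_i$ if necessary, assume their last coordinates are nonnegative.

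### 4.1 A tree of lattices

For $\xi\in\mathbb Z^s$ put $\ell_i(\xi)=\xi'\cdot z(i)+\xi_s$. For a $b$-adic interval $J$ define
$$\Gamma_J=\{\xi\in\mathbb Z^s:\ \ell_i(\xi)\equiv0 \pmod{L/|J|}\}\qquad(i\in J).$$
This does not depend on the choice of $i\in J$. The lattice $\Gamma_J$ has index $L/|J|$ in $\mathbb Z^s$, and $J'\subset J$ implies $\Gamma_{J'}\subset\Gamma_J$. The lattice $\Gamma_i:=\Gamma_{\{i\}}$ is the dual lattice of $X_i$.

**Lemma 4.** Let $\eta$ be a primitive vector of $\Gamma_J$, and let $\mathcal Q$ be a partition of $J$ into $b$-adic intervals. Let $o(\eta,J')$ be the order of $\eta$ in $\Gamma_J/\Gamma_{J'}$. Then
$$\sum_{J'\in\mathcal Q}\frac1{o(\eta,J')}\le(n+1)b^{d-1}\lessapprox1 .$$

*Proof.* Call a $b$-adic interval $J''\subset J$ *marked* if $\eta\in\Gamma_{J''}$. We claim that there are at most $b^{d-1}$ marked intervals of each length.

We may assume that some proper subinterval of $J$ is marked. Then $\eta'\not\equiv0\pmod b$. Otherwise $b$ would also divide $\eta_s$, and $\eta/b$ would lie in $\Gamma_J$, contradicting primitivity.

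So the polynomial $F(r)=\sum_{k=1}^d\eta_kr^{k-1}$ is nonzero modulo $b$. As $n\le b$, it vanishes modulo $b$ at no more than $d-1$ of the integers $0,\dots,n-1$. Now
$$\ell_i(\eta)=\eta_s+\sum_{r}i_rb^rF(r).$$
Given $i_0,\dots,i_{r-1}$, the congruence $\ell_i(\eta)\equiv0\pmod{b^{r+1}}$ allows at most one digit $i_r$, unless $b\mid F(r)$. The claim follows.

For $J'\in\mathcal Q$, let $J''$ be the smallest marked interval containing $J'$. If $J''\ne J'$, the exact power of $b$ dividing $\ell_i(\eta)$ for $i\in J'$ is $L/|J''|$. So in all cases $o(\eta,J')=|J''|/|J'|$. The terms belonging to one $J''$ therefore sum to at most $1$. ∎

### 4.2 From discrepancy to dual vectors

For $|u|_1=1$, $H\ge1$ and $a\in\{1,b,\dots,L\}^s$, let $\Sigma=\operatorname{diag}(a_k^2)+H^2uu^{\mathsf T}$. Define a Euclidean norm by
$$\|\xi\|_{u,H,a}^2=\xi^{\mathsf T}\Sigma^{-1}\xi=\min\Big\{\frac{t^2}{H^2}+\sum_k\frac{x_k^2}{a_k^2}:\ \xi=tu+x\Big\}.$$
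The volume of its unit ball is proportional to
$$v(u,H,a)=\sqrt{\det\Sigma}=\Big(\prod_ka_k\Big)\Big(1+H^2\sum_k\frac{u_k^2}{a_k^2}\Big)^{1/2}\gtrsim H .$$
The norm is nonincreasing in $H$. Since all $a_k\ge1$, the minimum formula shows that moving $u$ by $O(1/H)$ changes the norm, and hence $v$, by at most a constant factor.

Let $N_i(u,H,a)$ be the number of nonzero $\xi\in\Gamma_i$ with $\|\xi\|_{u,H,a}\le s$.

**Lemma 5.** If $|u|_1=1$ and $|u'|_1\le1/T$, then
$$D_i(u)\lessapprox1+L\sum_{H\in\{T,bT,\dots,L\}}\ \sum_{a\in\{1,b,\dots,L\}^s}\frac{N_i(u,H,a)}{v(u,H,a)} .$$

*Proof.* Write $\chi(t)=\exp(2\pi\sqrt{-1}\,t)$. We use Esseen's inequality [6, XVI.3]. If a random variable $S_2$ has density $O(1)$, then for any $\tau>0$ the distribution functions of $S_1$ and $S_2$ differ by
$$\lesssim\frac1\tau+\int_0^\tau|\mathbb E\chi(tS_1)-\mathbb E\chi(tS_2)|\,\frac{dt}t .$$

Let $X,Y,Z$ be independent and uniform on $X_i$, on $[L]^s/L$ and on $[0,1/L)^s$ respectively. Then $Y+Z$ is uniform on the cube, $u\cdot(Y+Z)$ has density $O(1)$, and $|u\cdot Z|\le1/L$. Applying Esseen's inequality to $u\cdot(X+Z)$ and $u\cdot(Y+Z)$ gives
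$$D_i(u)\lesssim1+L\int_0^{L/4}|\mathbb E\chi(tu\cdot X)-\mathbb E\chi(tu\cdot Y)|\,\frac{dt}t .$$
By orthogonality of characters on $(\mathbb Z/L\mathbb Z)^s$, the difference of expectations equals
$$\sum_{0\ne\xi\in\Gamma_i\cap(-L/2,L/2]^s}\ \prod_{k=1}^sE(tu_k-\xi_k),\qquad E(y)=\frac1L\sum_{j\in[L]}\chi(jy/L).$$
All arguments satisfy $|y|\le3L/4$. In this range $|E(y)|\lesssim\min(1,|\sin\pi y|/|y|)\lesssim1/(1+|y|)$.

Every $\xi$ in the sum has $\xi_k\ne0$ for some $k\le d$, because $\xi'=0$ forces $L\mid\xi_s$. For this $k$,
$$|E(tu_k-\xi_k)|\lesssim\frac{\min(1,t/T)}{1+|tu_k-\xi_k|}.$$
This is clear for $t\ge T/2$. For $t<T/2$, use $|tu_k-\xi_k|\ge1/2$ and $|\sin\pi tu_k|\le\pi t/T$. Hence
$$D_i(u)\lesssim1+L\sum_\xi\int_0^{L/4}\frac{dt}{\max(t,T)\prod_k(1+|tu_k-\xi_k|)} .$$

Given $(t,\xi)$, let $H$ and $a_k$ be the least powers of $b$ with $H\ge\max(t,T)$ and $a_k\ge\max(1,|tu_k-\xi_k|)$. These are at most $L$. The integrand is $\lessapprox1/(H\prod_k a_k)$, and $\|\xi\|_{u,H,a}\le\sqrt{s+1}\le s$. For fixed $\xi,H,a$, the corresponding values of $t$ have measure at most
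$$\min\Big(H,\ \min_k\frac{2a_k}{|u_k|}\Big)\lesssim\frac{H\prod_k a_k}{v(u,H,a)}.$$
The lemma follows. ∎

There are at most $(n+1)^{s+1}\lessapprox1$ pairs $(H,a)$, and $|I|=L/T$. So Proposition B follows once we prove, for each fixed pair,
$$\sum_{i\in I}\frac{N_i(u_i,H,a)}{v(u_i,H,a)}\lessapprox\zeta,\qquad\text{where }\zeta:=\frac1T+W.\tag{6}$$

### 4.3 Three facts about lattices

Let $\Gamma\subset\mathbb Z^s$ have full rank, and fix a Euclidean norm on $\mathbb R^s$. For a rational subspace $V$, let $\delta(V)$ be the covolume of $\Gamma\cap V$ in $V$, with $\delta(\{0\})=1$.

**(F1)** $\delta(V\cap V')\,\delta(V+V')\le\delta(V)\,\delta(V')$. This is [5, Lemma 5.6].

**(F2)** A ball of radius $O(1)$ about $0$ contains $O(1/\delta(V))$ points of $\Gamma$, where $V$ is the span of those points. Indeed, $V$ is spanned by lattice vectors of norm $O(1)$, so the Voronoi cells of $\Gamma\cap V$ have diameter $O(1)$. Now compare volumes in $V$.

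**(F3)** If the norm is replaced by a smaller Euclidean norm, then $\delta(\mathbb R^s)/\delta(V)$ does not increase. Indeed, the new Gram matrix has eigenvalues in $(0,1]$ relative to the old norm. By interlacing, the determinant of its compression to $V$ is at least its full determinant.

### 4.4 Proof of (6)

The difficulty is that $\Gamma_J$ may have many short vectors in a proper subspace. We control all dimensions together by a system of inequalities modelled on that of Eskin, Margulis and Mozes [5, §5].

**Stages.** Let $\mathcal P_T=\{I\}$. For $h=bT,b^2T,\dots,H$, let $\mathcal P_h$ be the partition of $I$ into the maximal $b$-adic subintervals on which $(u_i)$ has variation at most $1/h$. Singletons always qualify, and $\mathcal P_{bh}$ refines $\mathcal P_h$.

The parent of any member of $\mathcal P_h$ other than $I$ has variation greater than $1/h$. There are at most $hW$ such parents of each length, so $\#\mathcal P_h\le1+bnhW$. Also $|u_i-e_s|_1\le2/T$ for all $i\in I$, where $e_1,\dots,e_s$ is the standard basis.

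We form a list of stages $(\mathcal Q_t,h_t)$, $0\le t\le t^*$, starting at $(\mathcal P_T,T)$. From $(\mathcal P_h,h)$ with $h<H$, proceed as follows. In one step, split every current interval that is not a member of $\mathcal P_{bh}$ into its $b$ children. Repeat until $(\mathcal P_{bh},h)$ is reached. Then take one more step to $(\mathcal P_{bh},bh)$.

The list ends at $(\mathcal P_H,H)$, and $t^*\le n(n+1)$. At every stage,
$$\#\mathcal Q_t\lessapprox1+h_tW,\qquad |u_i-u_{i'}|_1\le4/h_t\quad\text{for }i,i'\in J\in\mathcal Q_t.\tag{7}$$

**Weights.** A *node* is a pair $\nu=(t,J)$ with $J\in\mathcal Q_t$. Its children are the nodes $(t+1,J')$ with $J'\subset J$. Attach to $\nu$ the lattice $\Gamma_J$ and the norm with parameters $(u_{\min J},h_t,a)$. Let $\delta_\nu$ and $v_\nu$ be the corresponding covolumes and volume factor. Put
$$w_\nu(V)=\frac1{v_\nu\,\delta_\nu(V)}=\frac{|J|}L\cdot\frac{\delta_\nu(\mathbb R^s)}{\delta_\nu(V)} .$$

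If $\nu'=(t',J')$ is any descendant of $\nu=(t,J)$, then
$$w_{\nu'}(V)\lesssim\frac{w_\nu(V)}{[\Gamma_J\cap V:\Gamma_{J'}\cap V]} .\tag{8}$$
To see this, first replace $u_{\min J}$ by $u_{\min J'}$, which costs a constant factor by (7). Next increase $h_t$ to $h_{t'}$ and use (F3). Finally pass to the sublattice. The constant does not depend on $t'-t$.

If $\nu'$ is a child of $\nu$, the two norms agree up to a factor $O(b)$ and the index is at most $b$. In that case we also have
$$w_\nu(V)\lessapprox w_{\nu'}(V).\tag{9}$$

For $0\le r\le s$ define
$$\mu_r(\nu)=\max_{\dim V=r}w_\nu(V),\qquad G_r=\max_t\sum_{J\in\mathcal Q_t}\mu_r(t,J).$$
The first maximum is over rational subspaces. It is attained because only finitely many of them have covolume below a given bound.

**Claim: $G_r\lessapprox\zeta$ for all $r$.**

We have $\mu_0(\nu)=1/v_\nu\lesssim1/h_t$, so $G_0\lessapprox\zeta$ by (7). We have $\mu_s(\nu)=|J|/L$, so $G_s=1/T$.

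Now fix $0<r<s$. At the root $(0,I)$, the norm is comparable to $\|\cdot\|_{e_s,T,a}$. The lattice $\Gamma_I$ has a basis consisting of $Te_s$ and vectors $e_k+y_ke_s$ with $k\le d$ and $0\le y_k<T$. All of these have norm $O(1)$. Adjoining some of them to a basis of $\Gamma_I\cap V$ produces a full-rank sublattice, so $\delta(\mathbb R^s)\lesssim\delta(V)$. Thus
$$\mu_r(0,I)\lesssim1/T.\tag{10}$$

At each node choose a subspace $V_\nu$ attaining $\mu_r(\nu)$. Call $\nu$ *fresh* if it is the root, or if $V_\nu\ne V_\pi$ where $\pi$ is its parent. In the second case, (8) and (9) give
$$w_\nu(V_\nu)\lesssim w_\pi(V_\nu)\le w_\pi(V_\pi)\lessapprox w_\nu(V_\pi).$$
Apply (F1) to the distinct $r$-dimensional subspaces $V_\nu$ and $V_\pi$. For some $1\le j\le\min(r,s-r)$ we get
$$\mu_r(\nu)^2\lessapprox w_\nu(V_\nu)\,w_\nu(V_\pi)\le\mu_{r-j}(\nu)\,\mu_{r+j}(\nu).\tag{11}$$

Every node $\nu'=(t',J')$ has a latest fresh ancestor $\nu=(t,J)$, possibly itself, and $V_{\nu'}=V_\nu$. For each fresh $\nu$ fix a primitive vector $\eta$ of $\Gamma_J$ lying in $V_\nu$. The index in (8) is at least $o(\eta,J')$, so
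$$\mu_r(\nu')\lesssim\mu_r(\nu)/o(\eta,J').$$
By Lemma 4, the nodes of a given stage whose latest fresh ancestor is $\nu$ contribute $\lessapprox\mu_r(\nu)$ in total. Hence
$$G_r\lessapprox\sum_{\nu\text{ fresh}}\mu_r(\nu).$$

Now use (10), (11) and the Cauchy–Schwarz inequality at each of the $t^*+1\lessapprox1$ stages. We obtain $B=b^{O(1)}\ge1$ such that $G_0,G_s\le B\zeta$ and
$$G_r\le B\Big(\zeta+\max_{1\le j\le\min(r,s-r)}\sqrt{G_{r-j}G_{r+j}}\Big)\qquad(0<r<s).$$

Let $G=\max_{0\le r\le s}(2B)^{-r(s-r)}G_r$. The mean of the function $x(s-x)$ at $x=r\pm j$ is $r(s-r)-j^2$. So
$$\sqrt{G_{r-j}G_{r+j}}\le(2B)^{r(s-r)-1}G .$$
It follows that $G\le B\zeta+G/2$. Hence $G\le2B\zeta$, which proves the claim.

**Conclusion.** Let $\nu=(t^*,J)$. By (7), for $i\in J$ the norm $\|\cdot\|_{u_i,H,a}$ is comparable to the norm of $\nu$. So $v(u_i,H,a)\gtrsim v_\nu$, and all vectors counted by $N_i(u_i,H,a)$, $i\in J$, lie in a single ball $\mathcal B$ of radius $O(1)$ for the norm of $\nu$.

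Each nonzero vector of $\Gamma_J$ is a positive multiple of a unique primitive vector $\eta$. If $\mathcal B$ contains exactly $m_\eta$ positive multiples of $\eta$, then at most $m_\eta/o(\eta,\{i\})$ of them lie in $\Gamma_i$. By Lemma 4 and (F2),
$$\sum_{i\in J}N_i(u_i,H,a)\lessapprox\sum_\eta m_\eta\le\#(\Gamma_J\cap\mathcal B)\lesssim v_\nu\sum_{r=0}^s\mu_r(\nu).$$
Divide by $v_\nu$, sum over $J\in\mathcal Q_{t^*}$, and apply the claim. This proves (6), and with it Proposition B. ∎

## 5. Proof of Proposition C

Let $s=b=2$, $m=L/T=|I|$ and $\alpha_i=z(i)/L$. The numbers $\alpha_i\in[0,1)$ are distinct dyadic rationals. If $i,i'$ lie in a common dyadic interval $J$, then $|J|(\alpha_i-\alpha_{i'})\in\mathbb Z$. Put
$$S(\gamma)=\sup_{c\in\mathbb R,\ 0\le l\le m}\Big|\sum_{0\le j<l}\big(\{j\gamma+c\}-\tfrac12\big)\Big| .$$

**Reduction to sawtooth sums.** Let $\theta_i=u_{i,2}/u_{i,1}$. The signs of the coordinates of $u_i$ are fixed, and $|\theta_i|=1/|u_{i,1}|-1$. So $(\theta_i)$ has variation at most $4T^2W$, and $|\theta_i|\ge T/2$ when $T\ge2$.

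To estimate $D_i(u_i)$ it suffices to consider the half-planes $x_1<c-\theta_ix_2$. Put $t_j=c-\theta_ij/L$, and let $\bar t_j$ be the nearest point of $[0,1]$ to $t_j$. By monotonicity, $L$ times the area of the half-plane inside the square is $\sum_{j\in[L]}\bar t_j+O(1)$.

The difference $1_{\{j\alpha_i\}<t_j}-\bar t_j$ vanishes unless $0<t_j<1$. This happens for at most $3m$ consecutive values of $j$, and then the difference equals $\{j\alpha_i-t_j\}-\{j\alpha_i\}$. Therefore
$$D_i(u_i)\lesssim1+S(\alpha_i+\theta_i/L)+S(\alpha_i).$$

So it suffices to prove that, for any real sequence $(\beta_i)_{i\in I}$ of variation $W'$,
$$\sum_{i\in I}S(\alpha_i+\beta_i)\lesssim(n+1)^2\,m\,(1+mW').\tag{12}$$
Indeed, applying (12) with $\beta_i=0$ and with $\beta_i=\theta_i/L$, for which $mW'\le4TW$, gives (1).

**Continued fractions.** We use Ostrowski's classical argument [10]; see also [7, Chapter 2, §3] and [9, §3.1]. If $p/q$ is reduced and $|\gamma-p/q|\le q^{-2}$, then any $q$ consecutive terms $\{j\gamma+c\}-\frac12$ sum to $O(1)$. This is because, modulo $1$, the points $j\gamma+c$ lie within $1/q$ of distinct points of a translated grid of spacing $1/q$.

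Let $p_k/q_k$ be the convergents of $\gamma$. Split a sum of length at most $m$ greedily into blocks of lengths $q_k$. At most $\min(m,q_{k+1})/q_k$ blocks have length $q_k$, and $|\gamma-p_k/q_k|\le1/(q_kq_{k+1})$. Here $q_{k+1}=\infty$ if $\gamma=p_k/q_k$. Hence
$$S(\gamma)\lesssim\sum_{\substack{p/q\text{ reduced},\ q\le m\\|\gamma-p/q|\le q^{-2}}}\min\Big(\frac mq,\ \frac1{q^2|\gamma-p/q|}\Big).\tag{13}$$

**Counting approximations.** Fix powers of two $H,D$ with $HD\le m$. Consider denominators $q=hD$ with $h$ odd and $H\le h<2H$. Let $\mathcal N(\epsilon)$ be the number of pairs $(i,p/q)$ with $i\in I$, with $p/q$ reduced and $q$ of this form, and with $|\alpha_i+\beta_i-p/q|\le\epsilon$. We claim that
$$\mathcal N(\epsilon)\lesssim DH(1+mW')+DH^2m\epsilon.\tag{14}$$

Split $I$ into $H$ dyadic intervals $J$ of length $m/H$, which is a multiple of $D$. To a pair with $i\in J$ attach the number $\rho=p/q-\alpha_i$. Then
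$$(m/H)(\rho+\alpha_{\min J})\in h^{-1}\mathbb Z .$$
Distinct fractions with denominators below $2H$ differ by at least $1/(4H^2)$. So distinct values of $\rho$ differ by at least $1/(4Hm)$. They lie in an interval of length $W'_J+2\epsilon$, where $W_J'$ is the variation of $(\beta_i)$ on $J$. Thus there are at most $1+4Hm(W'_J+2\epsilon)$ of them.

Suppose two pairs, with indices $i,i'$ and odd parts $h,h'$, give the same $\rho$. Then $\alpha_i-\alpha_{i'}$ is a dyadic rational whose denominator divides $hh'D$, so it lies in $D^{-1}\mathbb Z$. Since $i$ and $\rho$ determine the pair, each $\rho$ arises from at most $D$ pairs. Summing over $J$ proves (14).

**Summation.** Let $\epsilon$ run through the powers of two from $1/(mHD)$ to $1/(HD)^2$. There are at most $n+1$ of them. Assign each pair occurring in (13), with $\gamma=\alpha_i+\beta_i$, to the least such $\epsilon$ satisfying $\epsilon\ge|\gamma-p/q|$. Its term is then at most $2/(H^2D^2\epsilon)$. By (14), the total for the given $H,D$ is
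$$\lesssim\sum_\epsilon\Big(\frac{1+mW'}{HD\epsilon}+\frac mD\Big)\lesssim m(1+mW')+\frac{(n+1)m}D .$$
Each of $H$ and $D$ takes at most $n+1$ values, and $\sum_D1/D\le2$. This proves (12), and hence Proposition C. The proof of Theorem 1 is complete. ∎

## References

1. C. Aistleitner, J. S. Brauchart, J. Dick, Point sets on the sphere $\mathbb S^2$ with small spherical cap discrepancy, *Discrete Comput. Geom.* 48 (2012); arXiv:1109.3265.
2. J. Beck, On the discrepancy of convex plane sets, *Monatsh. Math.* 105 (1988).
3. C. Beltrán, J. Marzo, J. Ortega-Cerdà, A set of points with optimal $L^2$ spherical cap discrepancy, arXiv:2609.27708.
4. J. Dick, Applications of geometric discrepancy in numerical analysis and statistics, arXiv:1311.3830.
5. A. Eskin, G. Margulis, S. Mozes, Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture, *Ann. of Math.* 147 (1998).
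6. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
7. L. Kuipers, H. Niederreiter, *Uniform Distribution of Sequences*, Wiley, 1974.
8. G. Kur, Y. Dagan, A. Rakhlin, Optimality of maximum likelihood for log-concave density estimation and bounded convex regression, arXiv:1903.05315.
9. H. Niederreiter, *Random Number Generation and Quasi-Monte Carlo Methods*, SIAM, 1992.
10. A. Ostrowski, Bemerkungen zur Theorie der Diophantischen Approximationen, *Abh. Math. Sem. Univ. Hamburg* 1 (1922).
11. F. Pillichshammer, M. Sonnleitner, A note on isotropic discrepancy and spectral test of lattice point sets, *J. Complexity* 58 (2020); arXiv:1907.06435.
12. W. M. Schmidt, Irregularities of distribution IX, *Acta Arith.* 27 (1975).
13. W. Stute, Convergence rates for the isotrope discrepancy, *Ann. Probab.* 5 (1977).
14. H. Zhu, J. Dick, Discrepancy bounds for deterministic acceptance-rejection samplers, *Electron. J. Stat.* 8 (2014); arXiv:1307.1185.
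15. H. Zhu, J. Dick, Discrepancy estimates for acceptance-rejection samplers using stratified inputs, arXiv:1408.1742.
16. H. Zhu, J. Dick, A discrepancy bound for deterministic acceptance-rejection samplers beyond $N^{-1/2}$ in dimension 1, arXiv:1510.05351.
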